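# Top stalks of unipotent character sheaves and the strata of a reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $H$ be a simple adjoint group over $\mathbf C$ with Weyl group $W$ and set of simple reflections $I$. Let $\kappa$ be an automorphism of $H$ preserving a pinning ($\kappa=1$ is allowed), and let $D=H\kappa$. These objects are defined over $\mathbf Z$. For $r$ a prime or $0$, let $H_r,D_r$ be their versions over $\bar{\mathbf F}_r$ or $\mathbf C$. Let $CS(D_r)$ be the set of unipotent character sheaves on $D_r$. The strata of $D_r$ [L15], [L21] are indexed by a subset of $\mathrm{Irr}(W^\kappa)$ which does not depend on $r$.

In [L22a] (for $\kappa=1$) and [L22b] (for $\kappa\ne1$), Lusztig defines a surjection $\tau$ from $CS(D_r)$ to the set of strata. Theorem 1.11 of each paper says that the fibre over $E$ is in bijection with a set $c(E)^*$, built from the irreducible representations of a few finite groups. Both $\tau$ and these groups are defined in an auxiliary bad characteristic, which varies from case to case. In [L22a, 0.1] he asks for a definition of the groups and of the parametrization purely in characteristic $0$. In [L22b, 3.1] he conjectures a description of $\tau$ in a fixed characteristic.

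We attach to $A\in CS(D_r)$ and $g\in D_r$ a representation $T_g(A)$ of the component group of the centralizer of $g$. It is the stalk of $A$ at $g$ in the highest degree in which that stalk can be nonzero. Theorem 1.10 has two consequences.

(a) In every characteristic, $\tau(A)$ is the least stratum containing an element $g$ with $T_g(A)\neq0$.

(b) Lusztig's finite groups are explicitly defined quotients of component groups in characteristic $0$, and the bijection of his Theorem 1.11 can be taken to be $A\mapsto T_g(A)$. It is realized by top stalks in every other characteristic as well.

This answers the question in [L22a]. The conjecture in [L22b] is false as stated (see 5.1), and (a) replaces it.

**0.2.** The closest earlier description of unipotent character sheaves by their restrictions to classes is [L15a], which refines the theory of unipotent supports (see also [AA07], [GH08]). It needs good characteristic, it uses classes with largest unipotent part, and it recovers families rather than strata. The description of strata in 1.8 comes from [L15, 2.2]. The splitting of symbols in 3.4 is a variant of [L21, 2.3]. Nearby cycles of the Springer sheaf in mixed characteristic are studied in [K26].

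Our main tool is specialization from characteristic $0$ to characteristic $p$ (§2). It reduces the theorem to the existence of certain lifts of unipotent classes. These are constructed case by case in §3, from the known generalized Springer correspondence.

**0.3. Notation.** For $g\in D_r$, let $g_s$ be its semisimple part and $C_g$ its $H_r$-class. Let $\Gamma(g)=\Gamma(C_g)=Z_H(g)/Z_H(g)^0$. Representations $\phi$ of $\Gamma(g)$ are identified with equivariant local systems, and $IC(C_g,\phi)$ denotes the corresponding perverse sheaf. Coefficients are in $\bar{\mathbf Q}_l$, with $l$ different from the primes in use. We write $[E:E']$ for the multiplicity of $E'$ in the restriction of $E$.

We call $D$ *exceptional* if it has type $G_2,F_4,E_n,{}^2E_6$ or ${}^3D_4$, and *classical* otherwise.

Strata, unipotent character sheaves and the dimensions of top stalks are compatible with three operations: passing to the adjoint group, taking products, and replacing a cyclically permuted product by one factor. Hence 0.1(a) extends to any component of any reductive group. We use this reduction for Levi subgroups.

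## 1. The top stalks

**1.1.** Let $\mathrm{St}(g)\in\mathrm{Irr}(W^\kappa)$ be the stratum of $g$, and let $d(g)$ be its $b$-invariant. The number $\dim C_g+2d(g)$ does not depend on $g$ or $r$. A stratum contains at most one unipotent class.

Let $\le$ be the order on strata generated by the closure relations among unipotent classes in the various $D_p$, as in [L15, 2.6]. If $X<X'$, then $d(X)>d(X')$.

For a $\kappa$-stable $J\subset I$, let $L_J$ be the standard Levi subgroup and $D_J=L_J\kappa$. Let $Z_J$ be the torus with character group $\mathrm{Hom}(L_J,\mathbf G_m)^\kappa$, and let $\nu:D_J\to Z_J$ be the natural map. An element is *isolated* if it is not conjugate to any $g\in D_J$ with $J\ne I$ and $Z_H(g_s)^0\subset L_J$.

In characteristic $0$, the semisimple parts of isolated elements are the vertices of the twisted alcove. Each vertex has prime power order, except for one vertex of order $6$ in each of the types $E_8,{}^2E_6,{}^3D_4$.

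**1.2.** Let $A'$ be a cuspidal unipotent character sheaf on $D_J$ and let $K=\mathrm{ind}(A')$. Then $\mathrm{End}(K)$ is the group algebra of the relative Weyl group $\mathcal W$, with basis $(t_w)$, and $\mathcal W$ acts on $Z_J$. The summands $A'[E]$, $E\in\mathrm{Irr}(\mathcal W)$, form a *series*, and the series partition $CS(D_r)$. The *principal* series has $J=\emptyset$; its members are written $A_E$. For $A$ in the series we set $m=m(A)=\dim Z_J$. This is the dimension of the image of $\mathrm{supp}(A)$ in $D/\!/H$.

Suppose that the support of $A\in CS(D_p)$ contains unipotent elements. The restriction of $A$ to them is then $IC(\gamma_p(A),\phi_A)[m]$, for a class $\gamma_p(A)$ and an irreducible local system $\phi_A$. This is the generalized Springer correspondence [L84], [L04, II]. If $J\ne I$ and $(J,\kappa)\neq(\emptyset,1)$, it happens for exactly one $p$, which we denote by $p_J$.

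We label a series as in the generalized Springer correspondence, and carry the labels to other characteristics by 2.3. (In [L22a], [L22b] the label $1$ is specified in 1.3 by the $a$-function, and is then used in 1.5 in the generalized Springer correspondence. We take the latter as its definition.)

**1.3.** By [L22a, 1.8, 3.1] and [L22b, 1.8, 2.5], the map $\tau$ is given as follows.

(a) If $A$ is cuspidal, $\tau(A)$ is the stratum of the dense class in its support.

(b) If $p_J$ is defined, $\tau(A)=\mathrm{St}(\gamma_{p_J}(A))$.

(c) If $A$ is principal and $\kappa=1$, then $\mathrm{St}(\gamma_p(A))$ is the same for all $p$, including $0$, with at most one exceptional prime $p_0$. We have $\tau(A)=\mathrm{St}(\gamma_{p_0}(A))$, where $p_0$ is arbitrary if there is no exception. In classical types one can take $p_0=2$.

**1.4.** For $z\in Z_J$ set
$$F_z=A'|_{\nu^{-1}(z)}[-m],\qquad P_z=\mathrm{ind}(F_z).$$
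Restriction gives a map $\rho_z:K\to P_z[m]$. The complex $P_z$ is supported on one fibre $Y$ of $D\to D/\!/H$, which is a finite union of classes. It is perverse and semisimple, by the dimension estimates of [L84, §1], [L04, I, §4] and the decomposition theorem.

By base change, $K|_Y[-m]$ is the direct sum of the $P_z$ supported on $Y$. Hence, for $A$ in the series, $A|_Y[-m]$ is a semisimple perverse sheaf. So $\mathcal H^i(A)_g=0$ for $i>-m-\dim C_g$. We define the **top stalk**
$$T_g(A)=\mathcal H^{-m(A)-\dim C_g}(A)_g .$$
For $\phi\in\mathrm{Irr}\,\Gamma(g)$ we have
$$[T_g(A):\phi]=\dim\mathrm{Hom}(A,IC(C_g,\phi)[m]).\tag{a}$$
Let $\mathcal W_z$ be the stabilizer of $z$ in $\mathcal W$.

**Lemma 1.5.** *(a) For $A$ in the series, $\rho_z$ induces an isomorphism $\mathrm{Hom}(A,K)\to\mathrm{Hom}(A,P_z[m])$.*

*(b) $\mathrm{End}(P_z)$ is the group algebra of $\mathcal W_z$. The simple summand $Q_{z,E'}$ of $P_z$ attached to $E'\in\mathrm{Irr}(\mathcal W_z)$ occurs in $A'[E]|_Y[-m]$ with multiplicity $[E:E']$.*

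By adjunction, the map in (a) is $\mathrm{Hom}(\mathrm{res}A,A')\to\mathrm{Hom}(\mathrm{res}A,F_z[m])$. Here $\mathrm{res}A$ is a direct sum of unipotent character sheaves $B$ on $D_J$ ([L85, I], [L04, VI]). The variety $\nu^{-1}(z)$ is a translate of a component of a reductive group with the same adjoint group as $L_J$. Hence the $B|_{\nu^{-1}(z)}[-m]$ are simple perverse sheaves, distinct for distinct $B$. So both sides count the summands $B\cong A'$, and (a) follows.

The complex $K$ is the direct image of an intersection complex on $D\times_{D/\!/H}Z_J$, and $t_w$ comes from an isomorphism of that complex with its translate by $w$. So on $Y$ it maps $P_{z'}$ onto $P_{wz'}$. By (a) we have $\mathrm{End}(K)=\bigoplus_{z'}\mathrm{Hom}(P_{z'},P_z)$. Hence the $t_w$ with $w\in\mathcal W_z$ form a basis of $\mathrm{End}(P_z)$. Finally, (a) identifies the $\mathcal W_z$-module $\mathrm{Hom}(A'[E]|_Y[-m],P_z)$ with $E$. $\square$

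We say that $\phi\in\mathrm{Irr}\,\Gamma(g)$ *belongs to the series* if $IC(C_g,\phi)$ is one of the $Q_{z,E'}$. Every constituent of $T_g(A)$ belongs to the series of $A$.

**1.6.** We recall the local structure of $K$ ([L85, II, §8], [L04, IV, §16]). Let $s$ be the semisimple part of an element in the support of $F_z$, and let $M=Z_H(s)^0$. Then $F_z$ gives a cuspidal pair on the Levi subgroup $M\cap L_J$ of $M$. Its relative Weyl group $\mathcal W_z^0$ is normal in $\mathcal W_z$. Near $s$, the complex $K$ is a sum of complexes induced inside $M$, compatibly with the lines spanned by the $t_w$.

Consequently there is a linear character $\chi_z$ of $\mathcal W_z^0$ with the following property. The support of $Q_{z,E'}$ is the closure of $C_{su}$, where $u$ is attached by the generalized Springer correspondence of $M$ to a constituent of $E'|_{\mathcal W_z^0}\otimes\chi_z$.

**1.7.** Let $g\in D_J$, for any $\kappa$-stable $J$, and assume $Z_H(g_s)^0\subset L_J$. Let $U$ be the unipotent radical of the standard parabolic subgroup. Then $gU$ is a single $U$-class, so $(\mathrm{res}A)_g=A_g[-2\dim U]$. Hence, as vector spaces,
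$$T_g(A)=\bigoplus_B T_g(B),$$
where $B$ runs over the summands of $\mathrm{res}A$. In particular $\dim T_g(A)$ does not change when $g$ is multiplied by an element of the connected $\kappa$-fixed centre of $L_J$, as long as $Z_H(g_s)^0\subset L_J$ still holds.

**1.8.** Let $\mathcal B_g$ be the variety of Borel subgroups normalized by $g$. We have $T_g(A_E)=\mathrm{Hom}_{W^\kappa}(E,H^{2d(g)}(\mathcal B_g))$. The stratum of $g$ is the truncated induction of a Springer representation [L21, 1.9], so the argument of [L15, 2.2] gives:

(a) *$\mathrm{St}(g)$ is the only $E$ with $b_E=d(g)$ and $T_g(A_E)\ne0$. For this $E$, $T_g(A_E)$ is the unit representation of $\Gamma(g)$.*

The action is trivial because this copy of $E$ comes from the cohomology of the full flag variety.

**1.9.** Let $\gamma$ be a unipotent class in $D_p$, with $p=2$ if $D$ is classical. Let $CS_\gamma$ be the set of $A$ with $\gamma_p(A)=\gamma$; we call these the *members* of $\gamma$. By [L22a, §2], [L22b, §2] and the tables on which they are based, $A\mapsto\phi_A$ is a bijection $CS_\gamma\to\mathrm{Irr}\,\Gamma(\gamma)$.

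We call $\gamma$ *full* if $\tau(A)=\mathrm{St}(\gamma)$ for all its members. The groups that Lusztig attaches to a stratum are groups $\Gamma(\gamma)$ of full classes in that stratum.

For $g\in D_0$, let $V_g$ be the sum of the $T_g(A)$ over all $A$ with $\tau(A)=\mathrm{St}(g)$. Let $c(g)$ be the image of $\Gamma(g)$ in $GL(V_g)$. Let $n(g)$ be the dimension of the image of the group algebra of $\Gamma(g)$ in $\mathrm{End}(V_g)$.

**Theorem 1.10.** *(a) For any $r$ and any $A\in CS(D_r)$, the set $\{\mathrm{St}(g):T_g(A)\neq0\}$ has a least element, and this element is $\tau(A)$. In particular, $\tau(A)$ is the stratum of any class of smallest dimension on which the top stalk of $A$ is nonzero.*

*(b) Let $\gamma\subset D_p$ be a full class and let $X=\mathrm{St}(\gamma)$. The stratum $X$ of $D_0$ contains elements whose semisimple part has $p$-power order. Let $g$ be any such element with $n(g)$ maximal. Then $A\mapsto T_g(A)$ is a bijection*
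$$\{A\in\tau^{-1}(X):T_g(A)\neq0\}\xrightarrow{\ \sim\ }\mathrm{Irr}\,c(g).$$
*The left side is $CS_\gamma$, and there is an isomorphism $c(g)\cong\Gamma(\gamma)$ under which $T_g(A)\cong\phi_A$.*

*(c) For $\gamma,X$ as in (b) and any $r$, there are an element $g$ in the stratum $X$ of $D_r$ and a surjection $\Gamma(g)\to\Gamma(\gamma)$ such that $T_g(A)$ is the inflation of $\phi_A$ for all $A\in CS_\gamma$.*

By (a), the objects $\tau$, $c(g)$ and $n(g)$ in (b) are defined in terms of $D_0$ alone.

Lusztig's tables show that every unipotent character sheaf is a member of a full class, with five exceptions. These are cuspidal, and lie over the regular stratum of $E_8$ (two), ${}^2E_6$ (two) and ${}^3D_4$ (one). For $g$ in their support in $D_0$, the group $\Gamma(g)$ is cyclic of order $6$, $3$, $2$ respectively, and the $T_g(A)$ are its faithful characters. These are the remaining elements of $c(1)^*$. Thus the whole bijection of Lusztig's Theorem 1.11 is given by top stalks.

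## 2. Specialization

**2.1.** Fix a prime $p$. Let $R$ be a finite extension of the Witt vectors of $\bar{\mathbf F}_p$, enlarged whenever necessary. We identify an algebraic closure of its fraction field with $\mathbf C$.

Let $\Psi$ be the nearby cycles functor from the geometric generic fibre to the special fibre. It preserves perversity. It commutes with duality, proper direct image and smooth inverse image, and it preserves the constant sheaf of a smooth $R$-scheme [D73], [I94]. In particular it commutes with $\mathrm{ind}$.

**Lemma 2.2.** *$\Psi$ induces a bijection $CS(D_0)\to CS(D_p)$. It takes series to series with the same $J$. For cuspidal sheaves it preserves the value of $d$ on the dense class of the support.*

For a sequence $\mathbf s=(s_1,\dots,s_n)$ in $I$, let $Y_{\mathbf s}$ be the scheme of all $(g,B_0,\dots,B_n)$ such that $(B_{i-1},B_i)$ is in relative position $1$ or $s_i$, and $B_n=gB_0g^{-1}$. It is smooth over $R$ and proper over $D_R$. So the direct image $K_{\mathbf s}$ of its constant sheaf satisfies $\Psi K_{\mathbf s}=K_{\mathbf s}$. The unipotent character sheaves are the simple summands of shifts of the $K_{\mathbf s}$.

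There is a map, natural in $F$ and $F'$,
$$R\Gamma_c(D_p,\Psi F\otimes\Psi F')\to R\Gamma_c(D_0,F\otimes F').\tag{a}$$
For $F=K_{\mathbf s}$ and $F'=K_{\mathbf s'}$ it is the specialization map of $Y_{\mathbf s}\times_DY_{\mathbf s'}$.

As in [L85, III, §13], partition this scheme by the relative positions of all $(B_i,B'_0)$ and all $(B_n,B'_j)$. Each nonempty piece is built in three stages. One starts with an orbit of pairs $(B_0,B_0')$. One chooses the other Borel subgroups one at a time, each in a point or an affine line. One then chooses $g$ in a torsor under $B_0\cap B'_0$.

Thus each piece is a tower of affine space bundles and a torus torsor over the flag scheme, and its specialization map is an isomorphism. Hence (a) is an isomorphism for $K_{\mathbf s},K_{\mathbf s'}$, and therefore for their summands.

Since $\mathrm{Hom}(A_1,A_2)$ is dual to $H^0_c(D,A_1\otimes\mathbb DA_2)$, we get
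$$\dim\mathrm{Hom}(\Psi A_1,\Psi A_2)=\dim\mathrm{Hom}(A_1,A_2)\qquad(A_1,A_2\in CS(D_0)).$$
Each $\Psi A_i$ is a direct sum of unipotent character sheaves. So $\Psi$ takes simple objects to simple objects, injectively. It is surjective because $\Psi K_{\mathbf s}=K_{\mathbf s}$. It respects series because it commutes with $\mathrm{ind}$.

Specialization cannot increase the dimension of a support, so it cannot decrease $d$. The number of cuspidal sheaves with a given $d$ is independent of the characteristic (Lemma 1.2 of [L22a], [L22b]). So $d$ is preserved. $\square$

From now on we identify $A$ with $\Psi A$.

**Lemma 2.3.** *The isomorphism $\mathrm{End}(K)\to\mathrm{End}(\Psi K)$ preserves the line spanned by each $t_w$; we normalize so that it preserves $t_w$. Let $z\in Z_J(R)$ have reduction $\bar z$. Then:*

*(a) $\Psi Q_{z,E'}=\bigoplus_{E''\in\mathrm{Irr}(\mathcal W_{\bar z})}Q_{\bar z,E''}^{\oplus[E'':E']}$;*

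*(b) for $A$ in the series and $Q=Q_{z,E'}$, the map $\mathrm{Hom}(A,Q[m])\to\mathrm{Hom}(A,\Psi Q[m])$ is an isomorphism.*

For the group $L_J$, the map $Y_{\mathbf s}\to Z_J$ is smooth. Hence $\Psi$ commutes with restriction to the fibre of $\nu$ for $K_{\mathbf s}$, and therefore for its summand $A'$. So $\Psi P_z=P_{\bar z}$ and $\Psi\rho_z=\rho_{\bar z}$. Now Lemma 1.5(a) gives (b) for $P_z$, and so for its summands.

If $\mathcal W_{\bar z}=1$, the line spanned by $t_w$ consists of the $\alpha$ such that $\rho_z\alpha$ factors through $\rho_{w^{-1}z}$. This condition is preserved by $\Psi$, which proves the first assertion.

In general, the embedding $\beta\mapsto\alpha$ of $\mathrm{End}(P_z)$ in $\mathrm{End}(K)$ is characterized by $\beta\rho_z=\rho_z\alpha$. So $\Psi:\mathrm{End}(P_z)\to\mathrm{End}(P_{\bar z})$ is the inclusion of group algebras, which gives (a). $\square$

**2.4.** In the generalized Springer correspondence, the unit representation is the only one attached to the induced class. So $\chi_z$ is determined by the summands of $P_z$ with largest support. By 2.3(a), a summand of $P_{\bar z}$ with largest support can only come from summands of $P_z$ with largest support. We use two consequences.

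- If $\bar z=1$ and the support of $P_{\bar z}$ is unipotent, then $\chi_z=1$.
- If the group $M$ of 1.6 has the same root system for $z$ and for $\bar z$, then $\chi_z=\chi_{\bar z}$.

Call $g\in D_0$ *bounded* if $g_s$ is conjugate to an $R$-point of $D_\emptyset$. This holds when $g_s$ has finite order. The closure $\mathcal C$ of $C_g$ in $D_R$ then has a nonempty special fibre. That fibre is a finite union of classes and has pure dimension $\dim C_g$.

**Lemma 2.5.** *Let $g$ be bounded.*

*(a) The special fibre of $\mathcal C$ is the closure of a single class $C_{\bar g}$, called the* limit *of $g$. We have $\mathrm{St}(\bar g)=\mathrm{St}(g)$.*

*(b) There are subgroups $\Gamma_1\lhd\Gamma_2\subset\Gamma(\bar g)$ and a surjection $\Gamma(g)\to\Gamma_2/\Gamma_1$ with the following property. For $\phi\in\mathrm{Irr}\,\Gamma(g)$, let $\bar\phi$ be the local system on $C_{\bar g}$ given by $\Psi IC(C_g,\phi)$. Then $\bar\phi=\mathrm{Ind}_{\Gamma_2}^{\Gamma(\bar g)}\phi$ if $\phi$ factors through $\Gamma_2/\Gamma_1$, and $\bar\phi=0$ otherwise.*

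*(c) If a constituent of $\bar\phi$ belongs to the principal series, then so does $\phi$.*

We first prove (c), for any open class of the special fibre. The functor $\mathrm{res}$ to $D_\emptyset$ is hyperbolic localization, so it commutes with $\Psi$ [R19, Theorem 3.3]. It is exact on equivariant perverse sheaves supported on finitely many classes. Indeed, $\mathrm{ind}$ is exact on such sheaves, and $\mathrm{res}$ is left adjoint to $\mathrm{ind}$ and, by [B03], right adjoint to $\mathrm{ind}$ for the opposite Borel subgroup.

The hypothesis therefore gives $\mathrm{res}\,IC(C_g,\phi)\neq0$. Each fibre of $\nu$ on $D_\emptyset$ is one $L_\emptyset$-orbit with connected stabilizer. So this perverse sheaf maps onto some $F_z$, and (c) follows by adjunction.

Remove from $\mathcal C$ all classes of dimension less than $\dim C_g$. Let $\mathcal C'$ be the normalization of the result in the covering $H/Z_H(g)^0\to C_g$. After enlarging $R$, the special fibre of $\mathcal C'$ is reduced [BLR95]. It is finite and equivariant over a disjoint union of classes, so it is a disjoint union of $H_p$-orbits. Hence $\mathcal C'$ is smooth over $R$.

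Let $\bar g$ lie in an open class of the special fibre of $\mathcal C$, and let $\Omega$ be the fibre of $\mathcal C'$ over $\bar g$. The groups $\Gamma(\bar g)$ and $\Gamma(g)$ have commuting actions on $\Omega$. By smoothness,
$$\bar\phi=(\bar{\mathbf Q}_l[\Omega]\otimes\phi)^{\Gamma(g)}.$$
In particular $\bar1$ contains the unit representation. Let $E=\mathrm{St}(\bar g)$. By 1.8(a) and 2.3(b) we have $T_g(A_E)\ne0$. Since $b_E=d(g)$, this gives $E=\mathrm{St}(g)$.

The number of $H_p$-orbits on the special fibre of $\mathcal C'$ is $\sum\dim\phi\cdot[\bar\phi:1]$, summed over all $\phi$ and all open classes. By (c), only principal $\phi$ contribute. By 2.3(b) and 1.8(a), the sum is then at most $\dim T_g(A_E)=1$.

This proves (a), and shows that $\Omega=\Gamma(\bar g)/\Gamma_1$ for some subgroup $\Gamma_1$. Let $\Gamma_2/\Gamma_1$ be the image of $\Gamma(g)$ in the automorphism group of this $\Gamma(\bar g)$-set. Then (b) follows. $\square$

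**2.6.** Let $g$ be bounded. From 1.4(a), 2.3 and 2.5 we obtain the following.

(a) If $T_g(A)\neq0$, then $T_h(A)\ne0$ for some $h$ in the closure of $C_{\bar g}$.

(b) Assume that $T_h(A)=0$ for all $h$ in the boundary of $C_{\bar g}$. Then, for $\phi$ belonging to the series of $A$,
$$[T_g(A):\phi]=\dim\mathrm{Hom}(T_{\bar g}(A),\bar\phi).$$

(c) We have $\tau(A)\le\mathrm{St}(\gamma_p(A))$ whenever $\gamma_p(A)$ is defined.

Only case 1.3(c) needs an argument in (c). There we apply (a) to $g\in\gamma_0(A)$ and the prime $p_0$.

## 3. Examples: the good lifts

**3.1.** Let $\gamma\subset D_p$ be as in 1.9, not necessarily full. A *lift* of $\gamma$ is an element $g\in D_0$ with $g_s$ of $p$-power order and with limit $\gamma$. By 2.6(a), $g$ is a lift as soon as $g_s$ has $p$-power order, $d(g)=d(\gamma)$, and $T_g(A)\ne0$ for some member $A$.

A lift is *good* if $\Gamma_1=1$, $\Gamma_2=\Gamma(\gamma)$, and $T_g(A)\ne0$ for all members $A$. In that case, by 2.6(b), $T_g(A)$ is the inflation of $\phi_A$.

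By 2.6(b), every constituent of $T_g(A)$, for $A$ a member, factors through $\Gamma_2/\Gamma_1$. Let $N$ be the sum of the squares of the dimensions of the distinct such constituents; the unit representation is among them. A lift is good in either of the following situations.

(i) $\bar1=1$, and $T_g(A)\neq0$ for all members $A$.

(ii) $2N>|\Gamma(\gamma)|$, and $T_g(A)\ne0$ for all non-principal members $A$.

In case (i) we have $\Gamma_2=\Gamma(\gamma)$, and every $\phi_A$ is trivial on $\Gamma_1$, so $\Gamma_1=1$.

In case (ii) we have $|\Gamma_2/\Gamma_1|\ge N$, so this subquotient is all of $\Gamma(\gamma)$. For a principal member $A$, the inflation of $\phi_A$ is principal by 2.5(c). Hence $T_g(A)\ne0$ by 2.6(b).

**Proposition 3.2.** *Every such $\gamma$ has a good lift.*

The proof occupies the rest of this section.

**3.3. Symbols.** Let $\rho\in\{2,4\}$ and $0\le t\le\rho$. A $(\rho,t)$-*symbol* with parameter $k\in\mathbf Z$ is a pair of sequences
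$$a_i=\alpha_i+t+\rho(1+k-i),\qquad b_i=\beta_i+\rho(1-k-i)\qquad(i\ge1),$$
where $\alpha,\beta$ are partitions. These are the symbols of [L84], [LS85] and [L04, II, §13], written in decreasing order and continued indefinitely.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the entries of the two rows together. Let $\lambda^0$ be this sequence for $k=0$ and $\alpha=\beta=\emptyset$. The cited papers describe the generalized Springer correspondence as follows.

- The series is given by $k$. The representation is $(\alpha,\beta)$ if $k\ge0$, and $(\beta,\alpha)$ if $k<0$.
- The class is given by $\lambda$. The rank is $\sum(\lambda_j-\lambda^0_j)$, and $d=\sum(j-1)(\lambda_j-\lambda_j^0)$.
- If $t=0$ or $t=\rho$, the rows may be interchanged. Symbols with equal rows split in the usual way.

In characteristic $\neq2$, the groups $Sp$, $SO_{\rm odd}$, $SO_{\rm even}$ have $\rho=2$ and $t=1,2,0$ respectively. In characteristic $2$ we have $\rho=4$, and $t$ is given below, together with a decomposition $t=t'+t''$.

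| $D$ | $C$ | $B$ | $D$ | ${}^2D$ | ${}^2A_{2n}$ | ${}^2A_{2n-1}$ |
|---|---|---|---|---|---|---|
| $t$ | 2 | 2 | 0 | 4 | 3 | 1 |
| $(t',t'')$ | (1,1) | (2,0) | (0,0) | (2,2) | (2,1) | (1,0) |

For any $n'+n''=n=\mathrm{rank}\,W^\kappa$, there is $s\in D_0$ of $2$-power order whose connected centralizer is isogenous to the product of the groups of types $(2,t')$, $(2,t'')$ and ranks $n'$, $n''$.

By [L22a, 3.2] and [L22b, 2.6], the cuspidal sheaf with parameter $k$ restricts, as in 1.6, to the product of the cuspidal pairs with parameter $k$ of the two factors.

**3.4. Classical types.** In untwisted type $A$, and for symbols with equal rows in type $D$, the group $\Gamma(\gamma)$ is trivial and $\gamma$ has a unipotent lift. We exclude these cases.

Choose $f:\mathbf Z\to\mathbf Z$ with
$$f(x+4)=f(x)+2,\quad f(x+1)-f(x)\in\{0,1\},\quad f(0)=0,\quad f(t)=t'.$$
In type $B$, take the values $0,1,2,2$ at $0,1,2,3$. In the other types, take $f(x)=\lceil x/2\rceil$.

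Let $\Lambda$ be the symbol of a member $A$ of $\gamma$. Applying $f$ to each entry gives a $(2,t')$-symbol $\Lambda'$. The difference $\Lambda''=\Lambda-\Lambda'$ is a $(2,t'')$-symbol. Both have the same parameter $k$ as $\Lambda$, and $\alpha=\alpha'+\alpha''$, $\beta=\beta'+\beta''$.

The functions $f(x)$ and $x-f(x)$ are nondecreasing. So the ordered entries of $\Lambda'$ and $\Lambda''$ are $\lambda'=f(\lambda)$ and $\lambda''=\lambda-f(\lambda)$. These depend only on $\gamma$. They determine ranks $n',n''$, an element $s$ as in 3.3, and a unipotent element $u$ of its centralizer. The element $g=su$ satisfies $d(g)=d(\gamma)$.

The Littlewood–Richardson rule shows that $(\alpha'+\alpha'',\beta'+\beta'')$ contains $(\alpha',\beta')\boxtimes(\alpha'',\beta'')$ on restriction. By 1.5(b), 1.6 and 2.4, we get $T_g(A)\neq0$ for every member $A$.

By 3.1(i), it remains to prove that $\bar1=1$. In the principal series, $\mathcal W_z$ contains $(B_{n'}\times B_{n''})\cap W^\kappa$, where $B_n$ denotes the hyperoctahedral group. By 2.3(a) it is enough to prove the following.

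(a) *Let $\Lambda',\Lambda''$ be any symbols with $k=0$ and entries $\lambda',\lambda''$. In the $B_n$-module induced from $(\alpha',\beta')\boxtimes(\alpha'',\beta'')$, the constituents whose symbol has entries $\lambda$ have total multiplicity at most $1$.*

Let $(\alpha,\beta)$ be such a constituent, with symbol $\Lambda$. Then $\alpha\le\alpha'+\alpha''$ and $\beta\le\beta'+\beta''$ in the dominance order. So, for each $j$, the sum of the $j$ largest entries of $\Lambda$ is at most the corresponding sum for $\Lambda'+\Lambda''$. The latter is at most $\lambda_1+\dots+\lambda_j$.

Hence $\Lambda'+\Lambda''$ also has entries $\lambda$. Compare the sums of the squares of the entries in long initial segments of the two rows. Strict convexity gives $\Lambda=\Lambda'+\Lambda''$. This constituent has multiplicity $1$, which proves (a).

**3.5. Exceptional types: lifts with semisimple part $\kappa$.** We use the tables in [L22a, 2.4–2.8] and [L22b, 2.3, 2.4], and the supports of cuspidal sheaves in [L22a, 3.2]. In characteristic $0$ we use [S85] and [LS85]. Classes are named by their strata.

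If $\Gamma(\gamma)=1$, any lift is good. For $\kappa=1$ a lift exists by [L15, 1.5, 2.5]. For $\kappa\ne1$ there is one with semisimple part $\kappa$, except for $1''_{12}$ in ${}^2E_6$. That class lifts to the minimal unipotent class of the centralizer $C_4$.

Suppose next that each member $A$ has $T_{\kappa u}(A)\neq0$ for some unipotent $u\in H^\kappa$ with $d(\kappa u)=d(\gamma)$. These $u$ have the same Springer representation, so they are conjugate. Here $\mathcal W_z=\mathcal W$, so $\bar1=1$ by 2.3(a), and 3.1(i) applies.

By the tables, the classes not yet treated are of two kinds:

- those with a non-principal member whose support in $D_0$ does not contain an element with semisimple part $\kappa$ (3.6–3.8);
- four further classes, listed in 3.9.

**3.6.** In each row below, $M$ is the centralizer of a vertex of $p$-power order in the support of the series, and $\mathcal W_z^0=\mathcal W$. The last column lists the values of $d$ on the supports of the $Q_{z,E}$.

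| $D$ | $J$ | $p$ | $M$ | values of $d$ |
|---|---|---|---|---|
| $F_4$ | $B_2$ | 2 | $B_4$ | 0, 2, 3, 3, 8 |
| $E_6$ | $D_4$ | 2 | $A_5A_1$ | 0, 2, 6 |
| $E_7$ | $D_4$ | 2 | $D_6A_1$ | 0, 1, 2, 3, 4, 6, 6, 7, 12, 15 |
| $E_7$ | $E_6$ | 3 | $A_5A_2$ | 0, 3 |
| $E_8$ | $E_6$ | 3 | $E_6A_2$ | 0, 1, 3, 4, 9, 12 |
| $E_8$ | $E_7$ | 2 | $A_7A_1$ | 0, 4 |
| ${}^2E_6$ | $A_5$ | 2 | $B_3A_1$ | 0, 3 |

The same list occurs in characteristic $p$, by Lusztig's tables. We have $\Psi Q_{z,E}=Q_{1,E}$, and $d$ cannot decrease. So $d$ is preserved for each $E$. Thus, for every $A$ in these series, the class $\gamma_p(A)$ has a lift $g$ with $T_g(A)\neq0$.

The same conclusion holds for a cuspidal member $A$, by Lemma 2.2.

**3.7.** The remaining non-principal series is $J=D_4$ in $E_8$, with $p=2$ and $\mathcal W$ of type $F_4$. For $M=E_7A_1$ we have $\mathcal W^0_z=\mathcal W$. The values of $d$ in characteristics $0$ and $2$ are respectively
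$$0,1,2,3,3,4,5,5,6,6,7,7,8,9,9,12,12,13,15,15,16,20,21,28,36,$$
$$0,1,2,3,3,4,5,6,6,7,7,7,8,9,10,12,12,14,15,15,16,20,24,28,36.$$

If the two lists have equally many entries less than $j$, then any $E$ with value $j$ in the second list has value $j$ in the first. This covers all values except $6,7,10,14,24$. It also shows that the two representations with value $7$ in the first list keep that value. They lie on the same class $E_7(a_5)$, so they give the two members of $1400_7$ in this series.

For the other six representations take $M=D_8$, where $\mathcal W_z$ has type $B_4$. The column $E'$ below is given by the correspondence for spin groups [LS85], [L04, II, §14]. The names of the $E$ are those of [L22a], with $\chi_{1,3}$ restricting to $(1^4,-)$.

| class in $D_8$ | $d$ | $E'$ | $E$ containing $E'$ | $\gamma$ |
|---|---|---|---|---|
| $(3,2^6,1)$ | 24 | $(1^4,-)$ | $\chi_{1,3}$ | $168_{24}$ |
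| $(4^2,3,2^2,1)$ | 14 | $(1^3,1)$ | $\chi_{4,3}$ | $840_{14}$ |
| $(5,4^2,3)$ | 10 | $(-,2^2)$ | $\chi_4$ | $1050_{10}$ |
| $(7,4^2,1)$ | 7 | $(2^2,-)$ | $\chi_{2,3}$ | $400_7$ |
| $(7,5,3,1)$ | 6 | $(21,1)$ | $\chi_{8,3}$ | $700_6$ |
| $(9,3,2^2)$ | 6 | $(-,31)$ | $\chi_{9,2}$ | $567_6$ |

In each row $d=d(\gamma)$. So the conclusion of 3.6 holds for this series too.

**3.8.** We now verify 3.1(ii) for the classes of the first kind in 3.5, according to the group $\Gamma(\gamma)$. We write $\mathcal C_n$ for a cyclic group of order $n$.

*Prime order.* The nontrivial members are a single sheaf, a dual pair, or cuspidal sheaves with a common support. They have a common lift, and $N=|\Gamma(\gamma)|$.

*$\mathcal C_2\times\mathcal C_2$ (classes $112_3$, $5600_{15}$ of $E_8$).* The two non-principal members lie on one class of $E_7A_1$, namely $E_7(a_3)$ and $D_4(a_1)+A_1$ respectively. (Here and below, the component in the other factor is regular.) So $N\ge3$.

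*$\mathcal C_6$ (class $112_3$, $p=3$).* The four non-principal members lie on the class $E_6(a_3)$ of $E_6A_2$. So $N\ge5$.

*$S_3\times\mathcal C_2$ (class $1400_7$).* The three non-principal members lie on the class $E_7(a_5)$ of $E_7A_1$, with local systems of ranks $1,2,1$. So $N\ge7$.

*Dihedral of order $8$ (class $\chi_{9,1}$ of $F_4$, class $700_6$ of $E_8$).* The two non-principal members lie on the class $(5,3,1)$ of $B_4$, respectively $(7,5,3,1)$ of $D_8$. One of the two local systems is a spin local system of rank $2$. So $N\ge6$.

*$\mathcal C_4$ (the regular classes of $F_4,E_7,E_8$, and the classes $8_1$, $84_4$ of $E_8$).* Two of the members form a dual pair. They have a common lift $g$ with $g_s$ of order $4$, so $N\ge3$. It remains to treat the member $A$ in the series $J=B_2$ or $D_4$.

If $\gamma$ is regular, then $A=A'[1]$ and $g$ is a regular element of its support. So $T_g(A)\neq0$ by 1.6 and 2.4.

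In the other two cases, $M$ is $D_5A_3$ or $A_7A_1$. The inflation $\phi$ of $\phi_A$ is the square of a character that is faithful on the centre of $M$. The only generalized Springer series of $M$ with central character of order $2$ has Levi subgroup of type $A_1^4$, and it comes from $J=D_4$. So $\phi$ belongs to the series of $A$, and $T_g(A)\ne0$ by 2.6(b).

**3.9.** The four classes of the second kind have $p=2$, group $\Gamma(\gamma)$ of order $2$, and a nontrivial member $A_E$ that is principal. We take $g=su$ as follows.

| $D$ | $E$ | $d(\gamma)$ | $M$ | $u$ | $E'$ |
|---|---|---|---|---|---|
| $F_4$ | $\chi_{1,3}$ | 9 | $B_4$ | $(3,1^6)$ | $(1^4,-)$ |
| ${}^2E_6$ | $2''_4$ | 3 | $C_4$ | $(4,2^2)$ | $(2^2,-)$ |
| $E_7$ | $15_7$ | 6 | $D_6A_1$ | $(5,3^2,1)\times1$ | $(3^2,-)\boxtimes\mathrm{sgn}$ |
| $E_8$ | $700_{16}$ | 15 | $E_7A_1$ | $(A_3+A_2)\times1$ | $84_{15}\boxtimes\mathrm{sgn}$ |

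In each row $d(g)=d(\gamma)$, and $E'$ is the Springer representation of $u$ with a nontrivial local system. Also $E'$ occurs in $E$. In the first two rows it is the restriction of $E$. In the last two, $E$ is the truncated induction of $E'$; see [A05]. Hence $N=2$ and 3.1(ii) applies. Proposition 3.2 is proved. $\square$

## 4. Proof of Theorem 1.10

**Lemma 4.1.** *Let $r$ be a prime, let $J\ne I$, and let $\bar z\in Z_J(\bar{\mathbf F}_r)$. Let $\bar s$ be the semisimple part of an element in the support of $F_{\bar z}$. Assume $\bar s\neq1$. Assume also that this element is isolated, or that $D$ is classical and $r\neq2$.*

*Then $\bar z$ is the reduction of a point $z$ with $\mathcal W_z=\mathcal W_{\bar z}$, such that $Q_{z,E'}$ and $Q_{\bar z,E'}$ have supports of equal dimension for all $E'$. Unless $r=p_J$, the semisimple part attached to $z$ can be taken to be the Teichmüller lift of $\bar s$.*

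Suppose that $r\ne p_J$, or that $p_J$ is not defined. In characteristic $0$, the semisimple part of the support of $A'$, taken modulo the centre of $L_J$, has order prime to $r$. So the Teichmüller lift $s$ of $\bar s$ is attached to the Teichmüller lift $z$ of $\bar z$. These have the same $M$ and the same stabilizer as $\bar s$ and $\bar z$.

By 1.6 and 2.4, it is enough to know that the series in question for $M$ is attached to the same classes in characteristics $0$ and $r$. This is known when $r$ is good for $M$. Otherwise $(M,r)$ is one of
$$(E_7A_1,3),\quad(E_6A_2,2),\quad(F_4,3),\quad(G_2,2),\tag{a}$$
and it follows from the tables of [S85].

Suppose that $r=p_J$. Then $\bar s$ has order prime to $r$ and its centralizer contains $L_J$. There are only four possibilities:
$$(D,J,r)=(E_8,D_4,2),\quad(E_8,E_6,3),\quad({}^2E_6,\emptyset,2),\quad({}^3D_4,\emptyset,3).$$
In each, we lift to the vertex of order $6$, which gives $\mathcal W_z=\mathcal W_{\bar z}$. As in 3.6, it is enough to compare the lists of values of $d$.

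In the first case we compare $E_6$ in characteristic $2$ with $A_5$ in characteristic $0$. Both give $0,2,6$, and there is a common factor $A_2$. In the second case we compare $E_7$ in characteristic $3$ with $A_5$. Both give $0,3$, and there is a common factor $A_1$. In the last two cases, both lists are those of the Springer correspondence of $A_2A_2$, respectively $A_1A_1$. $\square$

**4.2.** We show:

(a) *If $g\in D_0$ and $T_g(A)\ne0$, then $\tau(A)\le\mathrm{St}(g)$.*

This is clear if $A$ is cuspidal, so assume that it is not.

Suppose first that $g_s$ is not a vertex of order $6$. By 1.7 we may move $g_s$ in its coset of the connected centre of the smallest Levi subgroup containing its connected centralizer. This coset contains a vertex of $p$-power order, for some prime $p$. Choose a generic element of the coset that is congruent to this vertex modulo the maximal ideal of $R$. Then $g$ has a unipotent limit $\gamma$. By 2.6(a), (c) and 2.5(a),
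$$\tau(A)\le\mathrm{St}(\gamma_p(A))\le\mathrm{St}(\gamma)=\mathrm{St}(g).$$

Now suppose that $g_s$ is a vertex of order $6$. Let $p=p_J$, or $p=2$ if $p_J$ is not defined, and let $r=6/p$. Let $s$ be the $p$-part of $g_s$. Its centralizer $M$ is connected, and $(M,r)$ is one of the pairs 4.1(a).

Taking limits in characteristic $r$ gives an order preserving map from the classes with semisimple part $s$ to those with semisimple part $\bar s$. It is injective, because $\Psi$ is injective on the simple summands of the principal $P_z$ and takes $IC(C,1)$ to $IC(\bar C,1)$. For the pairs 4.1(a), the two finite posets are isomorphic [S82, III.5.2 and Ch. IV]. So this map is an isomorphism of posets.

The limit of $g$ in characteristic $r$ has semisimple part $\bar s$. It is therefore also the limit of some $g''$ with semisimple part $s$, and $\mathrm{St}(g'')=\mathrm{St}(g)$.

By 2.6(a), $T_h(A)\ne0$ for some $h$ in the closure of this limit. By Lemma 4.1 and 1.5(b), $C_h$ is the limit of some $g'$ with semisimple part $s$ and $T_{g'}(A)\neq0$. By the poset isomorphism, $g'$ lies in the closure of $C_{g''}$.

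Now take limits in characteristic $p$. Both limits are unipotent, and we obtain
$$\tau(A)\le\mathrm{St}(g')\le\mathrm{St}(g'')=\mathrm{St}(g).$$
This proves (a).

**4.3.** We show:

(a) *Let $r$ be a prime, $h\in D_r$ and $T_h(A)\neq0$. Then there is $g\in D_0$ with $\mathrm{St}(g)=\mathrm{St}(h)$ and $T_g(A)\ne0$.*

We use induction on the semisimple rank. For cuspidal $A$, the assertion follows from 2.2 and 2.5(a). Assume that $A$ is not cuspidal.

Suppose that $h$ is not isolated, say $h\in D_{J'}$ with $J'\neq I$ and $Z_H(h_s)^0\subset L_{J'}$. By 1.7, $T_h(B)\ne0$ for a summand $B$ of $\mathrm{res}A$. By adjunction and 2.2, $B$ is a summand of $\mathrm{res}A$ in characteristic $0$ as well.

The induction hypothesis gives $g\in D_{J'}$ in characteristic $0$, in the same stratum of $D_{J'}$ as $h$, with $T_g(B)\ne0$. Multiply $g$ by a generic central element. Then 1.7 gives $T_g(A)\neq0$, and $\mathrm{St}(g)=\mathrm{St}(h)$ by transitivity of truncated induction.

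If $h$ is isolated and $h_s\neq1$, use Lemma 4.1, 1.5(b) and 2.5(a).

If $h$ is unipotent, take a good lift of its class when $D$ is exceptional or $r=2$. In the remaining case $A$ is principal and $\kappa=1$, and by 1.3(c) we may take $g\in\gamma_0(A)$. This proves (a).

**4.4. Proof of 1.10(a).** By 4.2(a) and 4.3(a), in every characteristic $T_g(A)\ne0$ implies $\tau(A)\le\mathrm{St}(g)$.

By 1.3 and 4.3(a), there is $g\in D_0$ with $\mathrm{St}(g)=\tau(A)$ and $T_g(A)\ne0$. By 1.7 we may assume that $g_s$ has finite order.

Let $r$ be a prime and let $C_{\bar g}$ be the limit of $g$ in characteristic $r$. By 2.6(a), $T_h(A)\neq0$ for some $h$ in its closure. Since $\tau(A)\le\mathrm{St}(h)$, we have $d(h)\le d(\bar g)$. So $h\in C_{\bar g}$, and $\mathrm{St}(h)=\tau(A)$. $\square$

**4.5. Proof of 1.10(b).** Let $g$ be in the stratum $X$ of $D_0$, with $g_s$ of $p$-power order. Its limit is unipotent and lies in $X$, so $g$ is a lift of $\gamma$.

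Let $A\in\tau^{-1}(X)$ with $T_g(A)\neq0$. By 2.6(a), $\gamma_p(A)$ is defined and lies in the closure of $\gamma$. By 1.10(a), it equals $\gamma$. Conversely, all members of $\gamma$ lie in $\tau^{-1}(X)$, since $\gamma$ is full. Hence $n(g)$ is the number $N$ of 3.1, and
$$n(g)\le|\Gamma_2/\Gamma_1|\le|\Gamma(\gamma)|.$$
We have $n(g)=|\Gamma(\gamma)|$ exactly when $g$ is a good lift. By Proposition 3.2, the elements with $n(g)$ maximal are therefore the good lifts. For these, the assertions hold by 3.1. $\square$

**4.6. Proof of 1.10(c).** For $r=0$ use (b), and for $r=p$ take $g\in\gamma$. If $\Gamma(\gamma)=1$, use 1.8(a).

Otherwise let $g$ be the good lift constructed in §3, and let $\bar g$ be its limit in characteristic $r\ne0,p$. We now use the notation of 2.5 for this specialization.

Since $g_s$ has order prime to $r$, we have $\mathcal W_z=\mathcal W_{\bar z}$ for the points $z$ involved. So $\Psi$ is a bijection on the simple summands of each $P_z$. In particular $\bar1=1$, that is, $\Gamma_2=\Gamma(\bar g)$. Also, distinct classes with semisimple part $g_s$ have distinct limits.

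By 1.10(a), we may apply 2.6(b) to each $A\in CS_\gamma$. It shows that $T_g(A)=\phi_A$ factors through $\Gamma(g)\to\Gamma(\bar g)/\Gamma_1$, and occurs in $T_{\bar g}(A)$. The $\phi_A$ exhaust $\mathrm{Irr}\,\Gamma(\gamma)$, so we obtain a surjection $\Gamma(\bar g)\to\Gamma(\gamma)$.

It remains to see that $T_{\bar g}(A)$ is irreducible. If $g_s=1$, this follows from 1.2. Otherwise Lemma 4.1 applies. It shows that every summand $Q_{\bar z,E'}$ with dense class $C_{\bar g}$ comes from a summand $Q_{z,E'}$ with dense class $C_g$. By 1.5(b), $T_{\bar g}(A)$ has the same length as $T_g(A)$, which is $1$. The theorem is proved. $\square$

## 5. Concluding remarks

**5.1.** Conjecture 3.1(a) of [L22b] concerns the set $\mathcal S(A)$ of strata $S$ such that the restriction of $A$ to the union of the strata $\ge S$ is a sheaf up to shift. It predicts that $\tau(A)$ is the unique minimal element of $\mathcal S(A)$.

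Take $H=PGL_3$ and $A=A_E$, with $E$ the reflection representation. Then $\tau(A)$ is the subregular stratum. At a regular semisimple element, the stalk of $A$ is nonzero in degree $-8$. At a subregular unipotent element, it is nonzero in degree $-6$. So $\mathcal S(A)$ consists of the regular stratum alone, and the conjecture fails. Since $E\otimes\mathrm{sgn}\cong E$, a change of sign convention does not affect this example.

**5.2.** The top stalk is defined for every character sheaf. We have not determined whether the set in 1.10(a) has a least element when $A$ is not unipotent.

There is a natural candidate when $\kappa=1$. By [L22a, 3.3], $A$ determines a reflection subgroup $W'\subset W$ and a stratum $X'$ for $W'$. Choose $w\in W'$ mapping to $X'$ under the map $\Phi$ from conjugacy classes to strata of [L15, §4]. The candidate is $\Phi(w)$, computed in $W$. For $W'=W$ this is Theorem 1.10(a). In general it is only a conjecture.
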